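\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\mbC}{\mathbb C}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\hcA}{\widehat{\mathcal A}}
\newcommand{\cB}{\mathcal B}
\newcommand{\tu}{\widetilde u}
\newcommand{\eps}{\varepsilon}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\KdV}{\mathrm{KdV}}
\def\d{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[DR hierarchies of finite type from a fixed point equation]{Double ramification hierarchies of finite type from a fixed point equation}
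\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The double ramification hierarchy of an F-cohomological field theory is in general an infinite series in the dispersive parameter. Buryak and Gubarevich found, in every rank, a family of theories without unit for which the series terminates. We give a short proof of their theorem: the hierarchy is determined by a triangular system of equations, and solving this system takes finitely many polynomial substitutions. Their assumption $R_1^2=0$ is not needed once the $R$-matrix is written as $(\Id-R_1z)^{-1}$. In rank $2$, the same system gives their formulas for the primary flows without a computer and without integrals in genus $2$.
\end{abstract}

\maketitle

\section{Introduction}

Since the Witten--Kontsevich theorem~\cite{Wit91,Kon92}, intersection theory on the moduli spaces $\oM_{g,n}$ of stable curves has been a source of integrable systems. A particularly explicit construction is the \emph{double ramification (DR) hierarchy}. It was introduced in~\cite{Bur15} for cohomological field theories and extended in~\cite{BR21,ABLR21} to \emph{F-cohomological field theories} (F-CohFTs). Curves of genus $g$ are responsible for the coefficient of $\eps^{2g}$ in its equations, where $\eps$ is the dispersive parameter. The hierarchy is said to be of \emph{finite type} if each equation is a polynomial in $\eps$.

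\medskip

Buryak and Gubarevich~\cite[Theorem~3.1]{BG23} proved that this happens for the F-CohFT without unit $(\Id+R_1z)c^{\triv,G}$, where $G\in\mbC^N$ is arbitrary and $R_1$ is a strictly upper triangular matrix with $R_1^2=0$. They expand the theory over stable trees, bound the depth of a contributing tree, derive an inequality at each of its vertices, and then solve an extremal problem for trees subject to these constraints. For $N=2$ they also find the primary flows~\cite[Theorem~4.1]{BG23}, by evaluating $25$ families of trees with the help of computer algebra. Buryak and Troshkin~\cite{BT23} later took these flows as the starting point for a description of the whole hierarchy of rank $2$. We know of no other proof of either theorem of~\cite{BG23}.

\medskip

In this paper, we replace the study of individual trees by one identity. A generating series~$X$ of the hierarchy satisfies an equation in which each component $X^\alpha$ is expressed through the components $X^\mu$ with $\mu>\alpha$ (Lemma~\ref{lemma:fixed point}). For dimension reasons the expression is polynomial in these components and in $\eps$, and finiteness follows by induction (Theorem~\ref{theorem:main}). The argument covers every strictly upper triangular matrix. Section~\ref{section:rank 2}, which is not needed for the finiteness theorem, derives the primary flows in rank $2$ from the same identity.

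\medskip

Our geometric input is the standard one, used also in~\cite{BG23}: the splitting of the DR cycle and the dimension of $\oM_{g,n}$. Turning a sum over rooted trees into a fixed point equation is a classical device. Borot, Giacchetto, and Umer applied it to vector potentials in their study of the symmetries of F-CohFTs~\cite[Lemma~3.3]{BGU24}, and our lemma is a counterpart for DR hierarchies. Two further borrowings, from~\cite{BG23} and~\cite{BT23}, are indicated in Section~\ref{section:rank 2}.

\subsection*{Notation and conventions}

\begin{itemize}
\item The marked points on $\oM_{g,n+1}$ are numbered $0,1,\ldots,n$. Sums over $g,n\ge0$ run over the stable range. Cohomology has complex coefficients.
\item We write $V=\mbC^N$, with standard basis $e_1,\ldots,e_N$. Upper indices denote components, and a star stands for all values of an index.
\end{itemize}

\section{F-cohomological field theories and their DR hierarchies}

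\subsection{F-cohomological field theories without unit}

For $g_1+g_2=g$ and $I\sqcup J=\{1,\ldots,n\}$, let
$$
\gl\colon\oM_{g_1,|I|+2}\times\oM_{g_2,|J|+1}\to\oM_{g,n+1}
$$
glue the last point of the first curve to the point $0$ of the second. An \emph{F-CohFT without unit} is a collection of $S_n$-equivariant linear maps $c_{g,n+1}\colon V^{\otimes n}\to V\otimes H^{\mathrm{even}}(\oM_{g,n+1})$ that turn gluing into composition: $\gl^*c_{g,n+1}=c_{g_1,|I|+2}\circ(\Id^{\otimes I}\otimes c_{g_2,|J|+1})$.

\medskip

For $G\in\mbC^N$, the theory $c^{\triv,G}$ sends $e_\alpha^{\otimes n}$ to $(G^\alpha)^ge_\alpha$ for $n\geq 1$, and sends all other products of basis vectors to zero. For $n=0$ its value is $\sum_\alpha(G^\alpha)^ge_\alpha$.

\subsection{The DR hierarchy}

Let $\psi_i$ be the psi-classes, $\lambda_g$ the top Chern class of the Hodge bundle, and $\DR_g$ the double ramification cycle. Put
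$$
\Lambda_g(a_1,\ldots,a_n):=\lambda_g\DR_g\Big(-\sum a_i,a_1,\ldots,a_n\Big)\in H^{4g}(\oM_{g,n+1}).
$$
We use two standard properties of this class.
\begin{enumerate}
\item[(a)] It is a homogeneous polynomial of degree $2g$ in $a_1,\ldots,a_n$ (see~\cite{Bur15,ABLR21}). In particular, it vanishes for $n=0$.
\item[(b)] It splits: $\gl^*\Lambda_g(a_1,\ldots,a_n)=\Lambda_{g_1}\big(a_I,\sum_{j\in J}a_j\big)\otimes\Lambda_{g_2}(a_J)$, where $a_I=(a_i)_{i\in I}$ (see, e.g.,~\cite[Proposition~4.6]{BR22}).
\end{enumerate}

\medskip

Let $\hcA:=\mbC[[u^*_0]][u^*_{\ge1}][[\eps]]$ be the ring of differential polynomials in $u^\alpha=u^\alpha_0$, $1\le\alpha\le N$, with $\d_xu^\alpha_k=u^\alpha_{k+1}$. Let $\cB:=\hcA[\tau]/(\tau^2)$, with $\d_x\tau=0$, and denote by $[\tau]F$ the coefficient of $\tau$ in $F$. For $\theta\in H^*(\oM_{g,n+1})$ and $f_1,\ldots,f_n\in\cB$, define $\langle\theta;f_1,\ldots,f_n\rangle\in\cB$ by making in the polynomial $\int_{\oM_{g,n+1}}\Lambda_g(a_1,\ldots,a_n)\,\theta$ the replacement
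$$
a_1^{k_1}\cdots a_n^{k_n}\mapsto\eps^{2g}(\d_x^{k_1}f_1)\cdots(\d_x^{k_n}f_n).
$$
We also allow $f_i\in\cB[z]$: a factor $z$ in the $i$-th argument stands for multiplication of $\theta$ by~$\psi_i$. By the Leibniz rule, multiplication by $\sum_{j\in J}a_j$ corresponds to applying $\d_x$ to the product of the factors indexed by $J$. Hence (b) and the projection formula give
\begin{equation}\label{eq:composition}
\big\langle\gl_*(\theta_1\otimes\theta_2);f_1,\ldots,f_n\big\rangle=\big\langle\theta_1;f_I,\langle\theta_2;f_J\rangle\big\rangle.
\end{equation}

\medskip

The \emph{DR hierarchy} of an F-CohFT without unit is the system $\frac{\d u^\alpha}{\d t^\beta_d}=\d_xP^\alpha_{\beta,d}$, where $1\le\alpha,\beta\le N$, $d\ge0$, and
$$
P^\alpha_{\beta,d}:=\sum_{g,n}\frac1{n!}\sum_{\alpha_1,\ldots,\alpha_n}\big\langle c^\alpha_{g,n+2}(e_\beta\otimes e_{\alpha_1}\otimes\cdots\otimes e_{\alpha_n});z^d,u^{\alpha_1},\ldots,u^{\alpha_n}\big\rangle.
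$$
The first argument does not depend on $x$, so its marked point has multiplicity zero in the DR cycle. Thus this is the definition of~\cite[Section~2.2]{BG23}.

\medskip

It is convenient to treat all arguments alike. For $U=u+\tau h$ with $h\in V[z]$, put
$$
X^\alpha(U):=\sum_{g,n}\frac1{n!}\sum_{\alpha_1,\ldots,\alpha_n}\big\langle c^\alpha_{g,n+1}(e_{\alpha_1}\otimes\cdots\otimes e_{\alpha_n});U^{\alpha_1},\ldots,U^{\alpha_n}\big\rangle.
$$
Then $[\tau]X(U)$ is linear in $h$, and
\begin{equation}\label{eq:P from X}
P^\alpha_{\beta,d}=[\tau]X^\alpha(u+\tau z^de_\beta).
\end{equation}
In this and in all similar sums below, the arguments vanish at $u^*_*=\tau=0$. Therefore each monomial receives only finitely many contributions.

\begin{example}\label{example:KdV}
For $N=1$ and $G=1$, the DR hierarchy of $c^{\triv,G}$ is the KdV hierarchy $\frac{\d u}{\d t_d}=\d_xP^\KdV_d$, with $P_0^\KdV=u$ and $P_1^\KdV=\frac{u^2}2+\frac{\eps^2}{12}u_{xx}$~\cite[Section~4.3.1]{Bur15}.
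\end{example}

\section{A fixed point equation and the finiteness of the DR hierarchy}

\subsection{The action of $R$-matrices}

A series $R(z)\in\Id+z\End(V)[[z]]$ transforms an F-CohFT without unit $c$ into another one, $Rc$~\cite[Section~4.1]{ABLR23}. The class $(Rc)_{g,n+1}$ is a sum over stable trees of genus $g$ with legs $0,\ldots,n$, rooted at the vertex carrying the leg $0$. One places
\begin{itemize}
\item $c$ at each vertex,
\item $R(-\psi_0)$ on the leg $0$ and $R^{-1}(\psi_i)$ on each leg $i\ge1$,
\item $\dfrac{\Id-R^{-1}(\psi')R(-\psi'')}{\psi'+\psi''}$ on each edge, where $\psi'$ belongs to the half-edge nearer to the root and $\psi''$ to the other one.
\end{itemize}
These maps are composed towards the leg $0$, and the result is pushed forward to $\oM_{g,n+1}$.

\medskip

By (a) and~\eqref{eq:composition}, a tree having a branch without legs contributes nothing to $X$, so we discard such trees. The remaining ones have no automorphisms, and no symmetry factors arise (see also~\cite[Section~2.2]{BRR26}).

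\subsection{DR hierarchies of finite type}

\begin{theorem}\label{theorem:main}
Let $G\in\mbC^N$, let $A$ be any strictly upper triangular $N\times N$ matrix, and let $R(z)=(\Id-zA)^{-1}$. Then all the $P^\alpha_{\beta,d}$ of the theory $Rc^{\triv,G}$ are polynomials in $\eps$.
\end{theorem}

If $A=R_1$ and $R_1^2=0$, then $R(z)=\Id+R_1z$, and this is~\cite[Theorem~3.1]{BG23}.

\medskip

For $\phi\in\cB[z]$ and $f\in V\otimes\cB[z]$, introduce the contribution of a single vertex:
$$
\Phi^\alpha_k(\phi):=\sum_{g,n}\frac{(G^\alpha)^g}{n!}\langle\psi_0^k;\underbrace{\phi,\ldots,\phi}_{n}\rangle,\qquad\Phi_k(f):=\sum_\alpha\Phi_k^\alpha(f^\alpha)e_\alpha.
$$

\begin{lemma}\label{lemma:fixed point}
The series $X=X(U)$ of the theory $Rc^{\triv,G}$ satisfies
\begin{equation}\label{eq:fixed point}
X=\sum_{k=0}^{N-1}(-A)^k\Phi_k(f),\qquad\text{where}\quad f=(\Id-zA)U+AX.
\end{equation}
\end{lemma}

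\begin{proof}
The weight of an edge is $AR(-\psi'')$. The factor $R(-\psi'')$ is the one that the branch beyond this edge would carry on its leg $0$ if it were a tree by itself. So a weighted tree consists of a root, with the factor $R(-\psi_0)=\sum_k(-A)^k\psi_0^k$, and an unordered collection of inputs. Each input is either a leg or an arbitrary weighted tree followed by $A$.

By~\eqref{eq:composition}, the contribution of the tree to $X$ is obtained by substituting the contributions of the inputs into the bracket of the root. If there are $m$ inputs, carrying $n_1,\ldots,n_m\geq1$ legs, then distributing the labels of the legs turns $\frac1{n!}$ into $\frac1{m!}\prod_i\frac1{n_i!}$. We may therefore sum over each input independently. A leg gives $(\Id-zA)U$, and the trees give $AX$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Take $U=u+\tau z^de_\beta$ and write $f=\sum_jf_jz^j$. Since $\Lambda_g$ has complex degree $2g$ and $\dim\oM_{g,n+1}=3g-2+n$, a bracket $\langle\psi_0^k;z^{j_1}f^\gamma_{j_1},\ldots,z^{j_n}f^\gamma_{j_n}\rangle$ of genus $g$ vanishes unless
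\begin{equation}\label{eq:dimension}
g+\sum_{i=1}^n(1-j_i)=k+2.
\end{equation}
The $f_j$ with $j\ge2$ are multiples of $\tau$, and they vanish for $j>d+1$. As $\tau^2=0$, at most one summand $1-j_i$ is negative, and it is at least $-d$. So both $g$ and the number of arguments $f_0^\gamma$ are at most $k+d+2$. The $f_j$ with $j\geq1$ do not involve $\eps$. Consequently, $\Phi_k^\gamma(f^\gamma)$ is a polynomial in $\eps$ whenever $f_0^\gamma$ is.

Now use descending induction on $\alpha$, and suppose that $X^\mu$ is a polynomial in $\eps$ for all $\mu>\alpha$. Since $A$ is strictly upper triangular, $f_0^\gamma=U^\gamma|_{z=0}+\sum_{\mu>\gamma}A^\gamma_\mu X^\mu$ is a polynomial in $\eps$ for all $\gamma\ge\alpha$. By~\eqref{eq:fixed point}, $X^\alpha$ is a finite linear combination of the $\Phi_k^\gamma(f^\gamma)$ with $\gamma\ge\alpha$, so it is a polynomial in $\eps$ too. Formula~\eqref{eq:P from X} finishes the proof.
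\end{proof}

\begin{remark}
The proof in~\cite{BG23} bounds the degree of $P^\alpha_{\beta,d}$ in $\eps^2$ by $(d+3)2^{N-1}$. Keeping track of this degree in our induction gives slightly more:
$$
\deg X^\alpha|_{\tau=0}\le2^{N-\alpha+1},\qquad\deg P^\alpha_{\beta,d}\le(d+2)2^{N-\alpha}.
$$
Indeed, assume these bounds for the indices greater than $\gamma$, and put $m=2^{N-\gamma}$. Then $\deg f_0^\gamma|_{\tau=0}\le m$ and $\deg[\tau]f_0^\gamma\le(d+2)m/2$. By~\eqref{eq:dimension}, $\deg\Phi_k^\gamma(f^\gamma)|_{\tau=0}\le(k+2)m$ and
$$
\deg[\tau]\Phi_k^\gamma(f^\gamma)\le\max\{(k+d+2)m,\ (k+1)m+(d+2)m/2\}=(k+d+2)m.
$$
It remains to note that $(A^k)^\alpha_\gamma=0$ unless $\gamma\ge\alpha+k$, and that $k+l\le2^kl$ for $l\ge1$.
\end{remark}

\section{The primary flows in rank $2$}\label{section:rank 2}

Let $N=2$ and $A=\left(\begin{smallmatrix}0&\xi\\0&0\end{smallmatrix}\right)$, $\xi\in\mbC$. Put $s:=\xi u^2$, $D:=\frac1{1+s}\d_x$, and
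$$
\tu^1:=u^1+\xi\frac{(u^2)^2}2+\frac{\eps^2}{24}\d_x^2\left(G^2s+\frac{G^1}{1+s}\right),\qquad\tu^2:=u^2,\qquad v:=\frac{\tu^1}{1+s}.
$$
The following statement is~\cite[Theorem~4.1]{BG23}.

\begin{theorem}\label{theorem:rank 2}
The DR hierarchy of $(\Id+zA)c^{\triv,G}$ has the following properties.
\begin{enumerate}
\item[1.] $\displaystyle\frac{\d\tu^1}{\d t^1_0}=\d_xv$ and $\displaystyle\frac{\d\tu^1}{\d t^2_0}=\xi\d_x\left[\tu^2v-\frac{v^2}2-\frac{\eps^2G^1}{12}D^2v\right]$.
\smallskip
\item[2.] $\displaystyle\frac{\d\tu^2}{\d t^1_d}=0$ and $\displaystyle\frac{\d\tu^2}{\d t^2_d}=\d_xP_d^\KdV\big|_{u\mapsto\tu^2,\,\eps^2\mapsto G^2\eps^2}$. In particular, $\displaystyle\frac{\d\tu^2}{\d t^2_0}=\tu^2_x$.
\end{enumerate}
\end{theorem}

The proof uses two more general facts about DR hierarchies.
\begin{enumerate}
\item[(c)] The class $\lambda_g\DR_g$ is a pullback under the map forgetting a point of multiplicity zero (see~\cite[Section~1]{ABLR21}). So the usual equations hold for its integrals against psi-classes, provided that the space obtained by forgetting the point is stable. Removing such a point without a psi-class lowers one of the other exponents by one, summed over all choices (\emph{string equation}). Removing such a point with one psi-class gives the factor $2g-2+m$, where $m$ is the number of remaining points (\emph{dilaton equation}).
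\item[(d)] The flows of the DR hierarchy commute~\cite[Theorem~5.1]{BR21}. The proof given there makes no use of a unit, as observed in~\cite[Section~2.2]{BG23}.
\end{enumerate}
By the dilaton equation, the coefficient $\frac1{12}$ in $P_1^\KdV$ amounts to $\int_{\oM_{1,2}}\Lambda_1(a)=\frac{a^2}{24}$. This is the only integral in positive genus that we take as known.

\begin{proof}[Proof of Theorem~\ref{theorem:rank 2}]
Equation~\eqref{eq:fixed point} reads
\begin{equation}\label{eq:rank 2}
X^2=\Phi_0^2(U^2),\qquad X^1=\Phi_0^1(U^1-\xi zU^2+\xi X^2)-\xi\Phi_1^2(U^2).
\end{equation}
The first equality and Example~\ref{example:KdV} give Part 2. By~\eqref{eq:dimension}, $\Phi_0^2(u^2)=\frac{(u^2)^2}2+\frac{\eps^2G^2}{24}u^2_{xx}$. Setting $w:=u^1+\xi\Phi_0^2(u^2)$, we get from the second equality
\begin{equation}\label{eq:P11d}
P^1_{1,d}=[\tau]\Phi_0^1(w-zs+\tau z^d).
\end{equation}
Since $\tu^1-u^1$ depends only on $u^2_*$, Part 2 shows that $\frac{\d\tu^1}{\d t^1_d}=\d_xP^1_{1,d}$.

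\medskip

\noindent\underline{\it The flow $\frac{\d}{\d t^1_0}$}. By~\eqref{eq:dimension}, a term of~\eqref{eq:P11d} with $d=0$ either has genus $0$ and one argument $w$, or has genus $1$ and no argument $w$. Since $\int_{\oM_{0,m+3}}\psi_1\cdots\psi_m=m!$, the terms of genus $0$ sum to $\frac w{1+s}$. The terms of genus $1$ are governed by the symmetric quadratic forms
$$
I_m(a_1,\ldots,a_m):=\int_{\oM_{1,m+2}}\Lambda_1(0,a_1,\ldots,a_m)\,\psi_2\cdots\psi_{m+1},
$$
which we evaluate by the dilaton equation, as is done in~\cite{BG23}. This equation gives $I_m|_{a_m=0}=(m+1)I_{m-1}$, while the string equation gives $I_1(a)=\frac{a^2}{24}$ and $I_2(a,-a)=\frac{2a^2}{24}$. These conditions force $I_m=(m+1)!\big(\frac1{48}\sum_ia_i^2+\frac1{36}\sum_{i<j}a_ia_j\big)$. Summing over $m$ with the weights $\frac{(-1)^m}{m!}$, we obtain
$$
P^1_{1,0}=\frac w{1+s}+\eps^2G^1\left(\frac{s_x^2}{12(1+s)^4}-\frac{s_{xx}}{24(1+s)^3}\right)=\frac1{1+s}\left(w+\frac{\eps^2G^1}{24}\d_x^2\frac1{1+s}\right)=v.
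$$
This proves the first formula of Part 1.

\medskip

\noindent\underline{\it The flow $\frac{\d}{\d t^1_1}$}. Here we adapt an argument from~\cite[Section~4.2]{BT23}. The derivations $\frac{\d}{\d t^1_d}$ annihilate $u^2_*$, so they commute with $D$. We have $\frac{\d v}{\d t^1_0}=Dv$. Put $K:=\frac{\d v}{\d t^1_1}=DP^1_{1,1}$. Then (d) gives $\frac{\d K}{\d t^1_0}=DK$.

By~\eqref{eq:dimension} and~\eqref{eq:P11d}, $K$ is a polynomial in $u^1_*$, $u^2_{\ge1}$, and $\eps$ over $\mbC[[u^2]]$. The elements $v_k:=D^kv$ are obtained from the $u^1_k$ by an invertible triangular affine change, so we can write $K$ in terms of $v_*$, $u^2_*$, and $\eps$. In these variables
$$
D-\frac{\d}{\d t^1_0}=\frac1{1+s}\sum_{k\ge0}u^2_{k+1}\frac{\d}{\d u^2_k}.
$$
If $K$ depended on $u^2_*$, and $u^2_k$ were the highest variable present, then the coefficient of $u^2_{k+1}$ in $DK-\frac{\d K}{\d t^1_0}$ would be nonzero. So $K$ depends only on $v_*$ and $\eps$, and we can find it by setting $u^2_*=0$. Then $v_k=u^1_k$, and~\eqref{eq:P11d} becomes $P_d^\KdV$ with $u\mapsto u^1$, $\eps^2\mapsto G^1\eps^2$. Hence $K=v_0v_1+\frac{\eps^2G^1}{12}v_3$, that is,
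\begin{equation}\label{eq:t11}
\frac{\d\tu^1}{\d t^1_1}=\d_x\left[\frac{v^2}2+\frac{\eps^2G^1}{12}D^2v\right].
\end{equation}

\medskip

\noindent\underline{\it The flow $\frac{\d}{\d t^2_0}$}. For $\phi_0,\phi_1$ independent of $\tau$ and $z$, the string equation gives
$$
[\tau]\Phi_0^\alpha\big(\phi_0+z\phi_1+\tau(1-\phi_1)\big)=\phi_0,\qquad[\tau]\Phi_1^\alpha(\phi_0+\tau)=\Phi_0^\alpha(\phi_0).
$$
In the first formula, the term $\phi_0$ comes from $\oM_{0,3}$, where no point can be forgotten.

Take $U=u+\tau(e_1+e_2+\xi ze_1)$ in~\eqref{eq:rank 2}. Then $[\tau]X^2=u^2$, so the argument of $\Phi_0^1$ is $w-zs+\tau(1+s)$. Therefore $[\tau]X^1=w-\xi\Phi_0^2(u^2)=u^1$. By~\eqref{eq:P from X}, this says that $P^\alpha_{1,0}+P^\alpha_{2,0}+\xi P^\alpha_{1,1}=u^\alpha$ for $\alpha=1,2$, or
$$
\frac{\d}{\d t^2_0}=\d_x-\frac{\d}{\d t^1_0}-\xi\frac{\d}{\d t^1_1}.
$$
Apply this identity to $\tu^1$. Using~\eqref{eq:t11} and $\tu^1-v=\xi\tu^2v$, we obtain the second formula of Part~1.
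\end{proof}

\end{document}
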